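\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem*{Cor}{Corollary}
\newtheorem*{Conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\cD{\mathcal D}
\def\cL{\mathcal L}
\def\cP{\mathcal P}

\begin{document}

\title[Composite sequences without covering sets]
{On Sierpi\'nski numbers and composite Fibonacci-like sequences without covering sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B25; Secondary 11A07, 11B39, 11N36}
\keywords{Sierpi\'nski number, covering set, Fibonacci-like sequence, multiplicative order}

\begin{abstract}
Let $\omega(N)$ count the distinct primes dividing $N$, so that trivially
$\omega(a^d+1)\ll d\log a/\log d$. We prove that if the denominator here can be
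replaced by $(\log d)^{20}$, then infinitely many Sierpi\'nski numbers have no
finite covering set. Likewise, a saving of $(\log\log d)^{1+\epsilon}$ over the
trivial bound for Lucas sequences yields Fibonacci-like sequences of composite
numbers with no finite covering set. This answers two questions of Erd\H os and
Graham conditionally. Unconditionally, we obtain Fibonacci-like sequences of
composite numbers for which the size of any covering set exceeds a fixed power of
the initial terms.
\end{abstract}
\maketitle

\section{Introduction}

In 1960, Sierpi\'nski \cite{Sierpinski60} found infinitely many odd $k>0$ such that
$k2^n+1$ is composite for all $n\geq1$. These $k$ are now called Sierpi\'nski
numbers. Four years later, Graham \cite{Graham64} gave a sequence of composite
numbers which satisfies $x_{n+2}=x_{n+1}+x_n$ and has coprime initial terms. Both
constructions rest on the covering congruences of Erd\H os \cite{Erdos50}. So both
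sequences have a \emph{covering set}, that is, a finite set of primes containing a
divisor of every term. Erd\H os and Graham \cite{ErdosGraham80} asked, for each of
the two types of sequence, whether there is an example with no covering set. These
are Problems 1113 and 276 in \cite{Bloom}; see also \cite[F13]{Guy04}.

In 1995, Izotov \cite{Izotov95} constructed Sierpi\'nski numbers $t^4$ by covering
only some of the exponents and factoring the other terms algebraically. Filaseta,
Finch and Kozek \cite{FFK08} gave evidence that such a number need not have a
covering set. In 2014, Ismailescu and Son \cite{IsmailescuSon14} did the same for
Graham's problem. As far as we know, the evidence in both cases is only numerical.
The difficulty is to exclude an accidental covering by very large primes. Hough
\cite{Hough15} and Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba
\cite{BBMST22} showed that large distinct moduli cannot cover the integers. But in
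Sierpi\'nski's problem the modulus $d$ may be used once for each primitive prime
factor of $2^d-1$, and we know no bound for the number of these of smaller order
than $d/\log d$.

Write $\omega(N)$ for the number of distinct primes dividing $N$. Put
$$
\alpha=\frac{1+\sqrt5}2,\qquad\beta=\frac{1-\sqrt5}2,\qquad
U_d(u)=\frac{(u+\alpha)^d-(u+\beta)^d}{\sqrt5}.
$$
The general estimate $\omega(N)\ll\log N/\log\log N$ gives
\begin{equation}\label{trivial}
\omega(a^d+1)\ll\frac{d\log a}{\log d},\qquad
\omega(U_d(u))\ll\frac{d\log u}{\log d}
\end{equation}
for integers $a,u,d\geq2$. These bounds use nothing but the size of the numbers, and
they are expected to be too large by almost a factor $d$. We show that, for suitable
members of the two families above, a covering set can exist only if \eqref{trivial}
is nearly attained.

\begin{Thm}\label{t1}
Let $T$ be sufficiently large and let $y=\exp((\log T)^{1/4})$. There are
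$\gg T/(\log T)^2$ integers $t\in(T,2T]$ for which $t^4$ is a Sierpi\'nski number
with the following property. If the sequence $t^42^n+1$ has a covering set $\cP$,
then $|\cP|>y$, and for $a=4t^4$ and some odd $d>y$ we have
$$
\omega(a^d+1)>\frac{d\log a}{(\log d)^{19}}.
$$
\end{Thm}

\begin{Thm}\label{t2}
There is an absolute constant $c>0$ such that the following holds for every
$\epsilon>0$ and all $T\geq T_0(\epsilon)$. For $\gg T/\log T$ integers
$u\in(T,2T]$, the sequence
$$
x_1=u^2+2u+2,\qquad x_2=u^2+4u+3,\qquad x_{n+2}=x_{n+1}+x_n
$$
has coprime initial terms, consists of composite numbers, and has the following
property. If it has a covering set $\cP$, then $|\cP|>T^c$, and for some odd prime
power $d>T^c$ we have
$$
\omega(U_{2d}(u))>\frac{d\log u}{\log d\,(\log\log d)^{1+\epsilon}}.
$$
\end{Thm}

Since $d\to\infty$ with $T$ in both theorems, we obtain at once the following
consequence. For its second part, take $\epsilon=\eta/2$.

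\begin{Cor}
{\rm(i)} Suppose that
\begin{equation}\label{h1}
\omega(a^d+1)\ll\frac{d\log a}{(\log d)^{20}}\qquad(a\geq2,\ d\geq3).
\end{equation}
Then for large $x$ there are $\gg x^{1/4}/(\log x)^2$ Sierpi\'nski numbers up to $x$
with no covering set.

{\rm(ii)} Suppose that for some $\eta>0$,
\begin{equation}\label{h2}
\omega(U_d(u))\ll\frac{d\log u}{\log d\,(\log\log d)^{1+\eta}}\qquad(u\geq2,\ d\geq3).
\end{equation}
Then there are infinitely many sequences of composite numbers with
$x_{n+2}=x_{n+1}+x_n$ such that no positive integer has a common factor with every
term.
\end{Cor}

Theorems \ref{t1} and \ref{t2} are unconditional. We cannot prove \eqref{h1} or
\eqref{h2}, so the two questions of Erd\H os and Graham are answered here only under
these hypotheses.

The proofs start from one term of the sequence, chosen so that each of its prime
factors has a period divisible by a large prime. We then vary the index modulo
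powers of these few primes, and keep it fixed modulo all other prime powers. This
discards every member of a covering set except the divisors of a thin sequence of
numbers $a^d+1$ or $U_{2d}(u)$. Sections 2 and 3 treat the two theorems in turn.
Below, $p$, $q$ and $\ell$ denote primes, and an integer is $y$-smooth if it has no
prime factor exceeding $y$. Implied constants are absolute unless a dependence is
shown.

\section{Proof of Theorem \ref{t1}}

We need the lower bound of the Rosser--Iwaniec sieve in dimension $2$, whose sifting
limit is $4.8339\ldots$. For polynomial values it reads as follows.

\begin{Lem}[{\cite{Iwaniec80}, \cite[Chapter 11]{FriedlanderIwaniec10}}]\label{sieve}
Let $G\in\Z[X]$ have $\rho(p)$ roots modulo $p$. Suppose that $\rho(p)<p$ for every
$p$ and that
$$
\sum_{p\leq x}\frac{\rho(p)\log p}{p}=2\log x+O_G(1).
$$
If $X$ is large in terms of $G$, then every interval of length $X$ contains
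$\gg_G X/(\log X)^2$ integers $n$ for which $G(n)$ has no prime factor below
$X^{1/4.9}$.
\end{Lem}

The next lemma is the main step, and it serves for both theorems.

\begin{Lem}\label{key}
Let $x_n$ $(n\geq1)$ and $V_d$ $(d\geq1$ odd$)$ be positive integers. Suppose that to
each prime $q$ there corresponds a positive integer $e(q)$ such that
\begin{enumerate}
\item[(a)] if $q\mid x_m$ and $q\mid x_n$, then $e(q)\mid m-n$;
\item[(b)] if $q\mid x_n$, $d$ is odd and $e(q)\mid dn$, then $q\mid V_d$.
\end{enumerate}
Let $y\geq2$, and let $\cL$ be a set of primes exceeding $y$ which contains a divisor
of $e(q)$ for every $q\mid V_1$. Let $\cD$ be the set of integers $d>1$ all of whose
prime factors lie in $\cL$. If $(x_n)$ has a covering set $\cP$, then
$$
|\cP|>y\qquad\text{and}\qquad\sum_{d\in\cD}\frac{\omega(V_d)}{d}\geq1.
$$
\end{Lem}

\begin{proof}
For $q\in\cP$ write $e(q)=d(q)m(q)$, where all prime factors of $d(q)$ lie in $\cL$
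and no prime factor of $m(q)$ does. The integers
$$
D=\prod_{q\in\cP}d(q),\qquad E=\prod_{q\in\cP}m(q)
$$
are coprime. Let $\cP'$ consist of those $q\in\cP$ which divide at least one of the
$D$ terms
$$
x_E,\ x_{2E},\ \ldots,\ x_{DE}.
$$
If $q$ divides $x_{iE}$ and $x_{jE}$, then $d(q)\mid i-j$ by (a). Thus $q$ divides at
most $D/d(q)$ of these terms. Each of the terms has a divisor in $\cP'$, so
\begin{equation}\label{mass}
\sum_{q\in\cP'}\frac1{d(q)}\geq1.
\end{equation}

Let $q\in\cP'$, say $q\mid x_{iE}$. Since $d(q)$ is odd and $e(q)\mid d(q)iE$, it
follows from (b) that $q\mid V_{d(q)}$. If $d(q)$ were $1$, then $q$ would divide
$V_1$ while $e(q)$ had no prime factor in $\cL$, contrary to the assumption. Hence
$d(q)\in\cD$, and in particular $d(q)>y$. Also, each $d\in\cD$ equals $d(q)$ for at
most $\omega(V_d)$ primes $q\in\cP'$. Both assertions now follow from \eqref{mass}.
\end{proof}

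For the rest of this section, $e(q)$ is the order of $2$ modulo $q$ if $q$ is odd,
and $e(2)=1$. We take $T$ sufficiently large and put
$$
L=\log T,\qquad y=\exp(L^{1/4}).
$$
Define
$$
f_\pm(t)=2t^2\pm2t+1,\qquad F(t)=f_+(t)f_-(t)=4t^4+1.
$$
Note that $2f_\pm(t)=(2t\pm1)^2+1$, and that $f_+$ and $f_-$ have no common root
modulo any prime. So $F$ has four roots modulo $p$ if $p\equiv1\pmod 4$, and none
otherwise. Let $g$ be the multiplicative function with
$g(p^j)=2p^{\lfloor j/2\rfloor}$ for $j\geq1$.

\begin{Lem}\label{rankin}
For $H\geq1$,
$$
\sum_{\substack{h>H\\ h\ y\text{-smooth}}}\frac{g(h)}h\ll
L^6\exp\bigg(-\frac{\log H}{L^{1/4}}\bigg).
$$
\end{Lem}

\begin{proof}
We use Rankin's method with $\sigma=L^{-1/4}\leq1/10$. The sum is at most
$$
H^{-\sigma}\prod_{p\leq y}\bigg(1+\sum_{j\geq1}2p^{\lfloor j/2\rfloor-j+j\sigma}\bigg).
$$
As $p^\sigma\leq\exp(1)$, the terms with $j=1,2$ add up to at most $21/p$. The terms
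with $j\geq3$ add up to at most $\sum_{j\geq3}2p^{-2j/5}\ll p^{-6/5}$. By Mertens'
theorem, the product is $\ll(\log y)^{21}\leq L^6$.
\end{proof}

\begin{Lem}\label{orders}
There are $O(T/L^3)$ integers $t\in(T,2T]$ for which $F(t)$ has a prime factor
$q>T^{1/5}$ such that $e(q)$ is $y$-smooth.
\end{Lem}

\begin{proof}
Put $z=\exp(L^{1/2})$ and $W=\exp(L^{2/3})$. A given prime $q$ divides $F(t)$ for at
most $4(T/q+1)$ integers $t\in(T,2T]$. We distinguish three cases.

First, suppose that $e(q)\leq T^{1/20}$. We count these primes as in
\cite{Hooley67}. Since $\omega(2^h-1)\leq h$, there are at most $T^{1/10}$ of them.
Those with $q>T^{1/5}$ therefore account for $O(T^{9/10})$ values of $t$.

Next, suppose that $e(q)>T^{1/20}$ and $q\leq TW$. Then $4(T/q+1)\leq8TW/q$, and
$q=ih+1$ with $i\leq TW$ and $h=e(q)$. By Lemma \ref{rankin}, the number of $t$ in
this case is at most
$$
8TW\sum_{i\leq TW}\frac1i\sum_{\substack{h>T^{1/20}\\ h\ y\text{-smooth}}}\frac1h
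\ll TL^7\exp\bigg(L^{2/3}-\frac{L^{3/4}}{20}\bigg)\ll\frac T{L^3}.
$$

Finally, suppose that $e(q)>T^{1/20}$ and $q>TW$. Here we switch to the complementary
divisor. For one choice of sign we have $f_\pm(t)=mq$, and $m\leq13T/W$ because
$f_\pm(t)\leq13T^2$. As $e(q)$ is $y$-smooth and exceeds $z$, it has a divisor $h$
with $z<h\leq zy$. From $q\equiv1\pmod h$ we get $f_\pm(t)\equiv m\pmod{mh}$, that is,
\begin{equation}\label{switch}
(2t\pm1)^2\equiv2m-1\pmod{2mh}.
\end{equation}
Fix $m$, $h$ and the sign, and let $p^j$ exactly divide $2mh$. If $p\mid2m$, then
$2m-1$ is a unit modulo $p^j$. It then has at most two square roots when $p$ is odd,
and at most four when $p=2$. If $p\nmid2m$, then $p^j$ exactly divides $h$. Any two
square roots $v,v'$ of $2m-1$ modulo $p^j$ satisfy
$v'\equiv\pm v\pmod{p^{\lceil j/2\rceil}}$, so there are at most $g(p^j)$ of them.
Hence \eqref{switch} places $t$ in at most $4\cdot2^{\omega(m)}g(h)$ residue classes
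modulo $mh$. Since $mh\leq13Tzy/W\leq T$, each class has at most $2T/(mh)$ elements
in $(T,2T]$. By Lemma \ref{rankin}, the number of $t$ in this case is
$$
\ll T\sum_{m\leq T}\frac{2^{\omega(m)}}m
\sum_{\substack{h>z\\ h\ y\text{-smooth}}}\frac{g(h)}h
\ll TL^8\exp(-L^{1/4})\ll\frac T{L^3}.
$$
This completes the proof.
\end{proof}

We now recall the construction of Izotov \cite{Izotov95}. It uses the factorization
$2^{32}+1=641\cdot6700417$. Let
$$
M_0=2\cdot3\cdot17\cdot257\cdot65537\cdot6700417,\qquad M=641M_0,
$$
and let $t_0\in[1,M]$ be determined by
$$
t_0\equiv1\pmod{M_0},\qquad t_0\equiv2^8\pmod{641}.
$$
Suppose that $t\equiv t_0\pmod M$ and $t>M$. Then $t^4\equiv1\pmod{M_0}$ and
$t^4\equiv-1\pmod{641}$. Let $2^i$ exactly divide $n$. For $i=0,2,3,4,5$, the number
$t^42^n+1$ is a proper multiple of $3$, $17$, $257$, $65537$, $6700417$ respectively.
For $i\geq6$ it is a proper multiple of $641$. For $i=1$ we write $n=4r+2$ and find
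$$
t^42^n+1=f_+(2^rt)f_-(2^rt),
$$
where both factors exceed $1$. So $t^4$ is a Sierpi\'nski number.

Since $F(t_0)\equiv5\pmod{M_0}$ and $F(t_0)\equiv-3\pmod{641}$, the polynomial
$G(X)=F(t_0+MX)$ has no root modulo a prime dividing $M$. Modulo any other prime it
has as many roots as $F$. Thus $G$ satisfies the assumptions of Lemma \ref{sieve}.
Applying that lemma to an interval of length $T/M$, we obtain $\gg T/L^2$ integers
$t\in(T,2T]$ with $t\equiv t_0\pmod M$ such that all prime factors of $F(t)$ exceed
$2T^{1/5}$. We discard those counted in Lemma \ref{orders}, which leaves $\gg T/L^2$
values.

Fix one of the remaining $t$, and put $a=4t^4$. As
$$
f_\pm(t)\leq13T^2<(2T^{1/5})^{10},
$$
the number $a+1=F(t)$ has at most $18$ prime factors. For each of these primes $q$,
choose a prime factor of $e(q)$ exceeding $y$. Let $\cL$ be the set of chosen primes,
so that $|\cL|\leq18$.

We apply Lemma \ref{key} with
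$$
x_n=a2^n+1=t^42^{n+2}+1,\qquad V_d=a^d+1.
$$
If $q\mid x_n$, then $q$ is odd and $a2^n\equiv-1\pmod q$. This determines $n$ modulo
$e(q)$, which is (a). Raising the congruence to the odd power $d$ gives (b).

Suppose that $\cP$ is a covering set of the sequence $t^42^n+1$. Then it is also a
covering set of $(x_n)$. By Lemma \ref{key}, $|\cP|>y$ and
\begin{equation}\label{lower}
\sum_{d\in\cD}\frac{\omega(a^d+1)}d\geq1.
\end{equation}
On the other hand, at most $(j+1)^{17}$ elements of $\cD$ are products of exactly $j$
primes, counted with multiplicity, and each of them exceeds $y^j$. Since
$\log a\leq5L$, we have
$$
\sum_{d\in\cD}\frac{\log a}{(\log d)^{19}}\leq
5L\sum_{j\geq1}\frac{(j+1)^{17}}{(jL^{1/4})^{19}}\ll L^{-15/4}.
$$
This sum is less than $1$ for large $T$. Comparing it with \eqref{lower}, we find
$d\in\cD$ with $\omega(a^d+1)>d\log a/(\log d)^{19}$. Every element of $\cD$ is odd
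and exceeds $y$, so Theorem \ref{t1} is proved. \qed

\section{Proof of Theorem \ref{t2}}

The partial covering for this problem is due to Ismailescu and Son. They give $u_0$,
$v_0$ and $\cP_0$ below explicitly, and their computations show that $\cP_0$ does not
cover the whole sequence.

\begin{Lem}[\cite{IsmailescuSon14}]\label{IS}
There are integers $u_0,v_0$ and a finite set of primes $\cP_0$ such that, in the
sequence
$$
X_0=u_0^2+v_0^2,\qquad X_1=2u_0v_0+v_0^2,\qquad X_{n+2}=X_{n+1}+X_n,
$$
every term of even index has a divisor in $\cP_0$, and some term has no divisor in
$\cP_0$.
\end{Lem}

For $\xi=A+B\alpha\in\Z[\alpha]$, write $[\xi]=B$. Thus $[\alpha^n]$ is the Fibonacci
number $F_n$, and $[(u+\alpha)^d]=U_d(u)$. A prime $q$ divides $[\xi]$ exactly when
$\xi$ is congruent to a rational integer modulo $q$. In this section, $e(q)$ denotes
the order of $\alpha$ in the group
$$
\Gamma_q=(\Z[\alpha]/q\Z[\alpha])^\times\big/(\Z/q\Z)^\times.
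$$
Then $q\mid F_{e(q)}$. For $q>5$ the order of $\Gamma_q$ is $q-1$ or $q+1$, according
as $q$ splits or is inert in $\Z[\alpha]$.

The next lemma follows from an argument of Chebyshev's type; compare
\cite{Goldfeld69}.

\begin{Lem}\label{rank}
Let $Q\geq1$ and $(b,Q)=1$. There is $c=c(Q)>0$ such that, for large $T$, there are
$\gg_Q T/\log T$ primes $w\equiv b\pmod Q$ in $(2T+1,4T+1]$ for which $e(w)$ has a
prime factor exceeding $T^c$.
\end{Lem}

\begin{proof}
The interval contains $\gg_Q T/\log T$ primes $w\equiv b\pmod Q$. Since $F_h<2^h$,
at most $T^{2/3}$ primes satisfy $e(w)\leq T^{1/3}$. Fix $0<c<1/4$ and put
$$
S(w)=\sum_{\pm}\ \sum_{p\leq T^c}\ \sum_{\substack{j\geq1\\ p^j\mid w\pm1}}\log p.
$$
If $e(w)$ is $T^c$-smooth and exceeds $T^{1/3}$, then $S(w)>\frac13\log T$, because
$e(w)$ divides $w-1$ or $w+1$. We sum over the primes $w\leq5T$, using the
Brun--Titchmarsh inequality when $p^j\leq\sqrt T$ and the trivial bound $6T/p^j$
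otherwise. For $T$ large in terms of $c$, this gives
$$
\sum_{w\leq5T}S(w)\ll\frac T{\log T}\sum_{p\leq T^c}\frac{\log p}p
+\sqrt T\sum_{p\leq T^c}\log p\ll cT.
$$
So only $O(cT/\log T)$ of these primes have $S(w)>\frac13\log T$, where the implied
constant is absolute. It remains to take $c$ small in terms of $Q$.
\end{proof}

We first normalize the sequence of Lemma \ref{IS}. With $\gamma_0=u_0+v_0\alpha$ we
have $X_n=[\gamma_0^2\alpha^{n-1}]$, as one checks for $n=0,1$. Let $M$ be the
product of the primes in $\cP_0$, and choose $r\geq0$ with $(X_{2r+1},M)=1$. Write
$$
\gamma_1=\gamma_0\alpha^r=u_1+v_1\alpha.
$$
Then $[\gamma_1^2\alpha^n]=X_{2r+1+n}$ for $n\geq0$. In particular,
$X_{2r+1}=v_1(2u_1+v_1)$, so $v_1$ is invertible modulo $M$. Choose $u_2$ with
$v_1u_2\equiv u_1\pmod M$. Then $2u_2+1$ is coprime to $2M$.

Apply Lemma \ref{rank} with $Q=2M$ and $b=2u_2+1$. It provides an absolute constant
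$c>0$ and $\gg T/\log T$ integers $u\in(T,2T]$ with the following properties:
$u\equiv u_2\pmod M$, the number $w=2u+1$ is prime, and $e(w)$ has a prime factor
$\ell>T^c$. Fix such a $u$, and put
$$
\gamma=u+\alpha,\qquad x_n=[\gamma^2\alpha^n],\qquad V_d=[\gamma^{2d}]=U_{2d}(u).
$$
Since $\gamma^2=u^2+1+w\alpha$, we have $x_0=V_1=w$, and $x_1,x_2,\ldots$ is the
sequence in Theorem \ref{t2}. The identity $4(u^2+1)=w^2-2w+5$ shows that
\begin{equation}\label{coprime}
(u^2+1,w)=1.
\end{equation}
Hence $(x_1,x_2)=(x_0,x_1)=1$.

Next we check that $x_n$ is composite for every $n\geq1$. From
$v_1\gamma\equiv\gamma_1\pmod M$ we get $v_1^2x_n\equiv X_{2r+1+n}\pmod M$. So for
odd $n$ the term $x_n$ has a divisor in $\cP_0$, and this divisor is proper because
$x_n>T>M$. For the other terms, the identity $[\xi^2]=[\xi]\operatorname{Tr}\xi$ with
$\xi=\gamma\alpha^n$ gives
$$
x_{2n}=(uF_n+F_{n+1})(uL_n+L_{n+1}),
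$$
where $L_n=\alpha^n+\beta^n$. Both factors exceed $1$ when $n\geq1$.

Now we verify the assumptions of Lemma \ref{key}. Suppose that $q\mid x_n$. Then
$\gamma^2\alpha^n$ is congruent to a rational integer modulo $q$. This integer is not
divisible by $q$, since $\alpha$ is a unit and $q\nmid\gamma^2$ by \eqref{coprime}.
Thus $\gamma$ is invertible modulo $q$, and
$$
\gamma^2\alpha^n=1\quad\text{in }\Gamma_q.
$$
This determines $n$ modulo $e(q)$, which is (a). If also $e(q)\mid dn$, then
$\gamma^{2d}=1$ in $\Gamma_q$, and so $q\mid V_d$. This is (b). As $V_1=w$ is prime,
we may take $\cL=\{\ell\}$ and $y=T^c$.

If $(x_n)_{n\geq1}$ has a covering set $\cP$, it follows that $|\cP|>T^c$ and
\begin{equation}\label{tower}
\sum_{j\geq1}\frac{\omega(U_{2\ell^j}(u))}{\ell^j}\geq1.
\end{equation}
But $\log u\leq2\log T\leq(2/c)\log\ell$, and therefore
$$
\sum_{j\geq1}\frac{\log u}{\log\ell^j\,(\log\log\ell^j)^{1+\epsilon}}
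\leq\frac2c\sum_{j\geq1}\frac1{j(\log j+\log\log\ell)^{1+\epsilon}}
\ll_\epsilon(\log\log\ell)^{-\epsilon}.
$$
For $T\geq T_0(\epsilon)$ the sum on the left is less than $1$. By \eqref{tower},
some $d=\ell^j$ then satisfies
$$
\omega(U_{2d}(u))>\frac{d\log u}{\log d\,(\log\log d)^{1+\epsilon}}.
$$
This proves Theorem \ref{t2}. \qed

\begin{Rem}
The trivial estimate \eqref{trivial} bounds the $j$-th term of \eqref{tower} by
$O(1/j)$, so it only just fails to make that series converge. The usual probabilistic
model for the factors of such numbers predicts far more than \eqref{h1} and
\eqref{h2}, namely the following.
\begin{Conj}
For every $\epsilon>0$ and all integers $a,d\geq2$,
$$
\omega(a^d+1)+\omega(U_d(a))\ll_\epsilon d^{\epsilon}\log a.
$$
\end{Conj}
\end{Rem}

\end{document}
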